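\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Sparse Regression via Steepest Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In sparse affine regression, we are given $n$ points in $\R^d$, a target $y$, and an integer $2\le k\le d$, and we look for $k$ of the points whose affine hull passes closest to $y$. Cardinal and Ooms proved that for constant $d$ and $\eps$, a $(1+\eps)$-approximate solution can be found in randomized time $O(n^{k-1}\log^{d-k+2}n)$. We give a short, self-contained proof of their theorem. Once $k-2$ of the points are fixed, one step of Gaussian elimination turns the problem into that of finding the steepest pair among points with heights, and this pair can be approximated using the triangle inequality. The algorithm is deterministic, needs no general position assumption, and runs in time $O(n^{k-1}\log^{d-k+1}n)$. Substituting a standard spanner for one lemma brings this down to $O(n^{k-1}\log n)$.
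\end{abstract}

\section{Introduction}

A nearest neighbor search approximates a target by a single data point. A better fit is usually possible if we may combine a few data points. Finding the best combination of at most $k$ of them is called \emph{sparse regression}. When the coefficients must sum to one, it has the following geometric form.

\begin{problem}[Nearest induced flat]\label{prob:nif}
The input is an $n$-point set $S\subset\R^d$, a point $y\in\R^d$, and an integer $k\le n$ with $2\le k\le d$. Output a $k$-subset $A\subseteq S$ that minimizes the Euclidean distance between $y$ and the affine hull $\aff(A)$.
\end{problem}

A \emph{$(1+\eps)$-approximation} is a solution whose value is at most $1+\eps$ times the minimum. Throughout, $d$, $k$, and $\eps$ are constants, and time is measured on a real RAM.

Exhaustive search takes time $O(n^k)$. For $k=d$ we should not expect to save much more than a factor $n$, even with approximation. Indeed, $n$ calls to an approximation algorithm decide whether some $d+1$ points of $S$ lie on a hyperplane~\cite{HIM18}, and that task is conjectured to require time about $n^d$; see~\cite{ES95}.

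\subsection*{Motivations and previous works}

Statisticians know sparse regression as best subset selection~\cite{HTF09}. It is NP-hard when $k$ and $d$ are part of the input~\cite{N95}. At the other extreme, Daescu, Luo, and Mount~\cite{DLM06} solve the case $k=d=2$ exactly in time $O(n\log n)$.

Har-Peled, Indyk, and Mahabadi~\cite{HIM18} studied the version in which $S$ is known before $y$. They fix $k-1$ points and find the last one by an approximate nearest neighbor query. In constant dimension this takes time $O(n^{k-1}\log n)$ per target, after $O(n^k\log n)$ preprocessing.

Cardinal and Ooms~\cite{CO20} removed the preprocessing. Their main theorem gives a randomized $(1+\eps)$-approximation algorithm for Problem~\ref{prob:nif} that runs in time $O(n^{k-1}\log^{d-k+2}n)$ with high probability. Following Agarwal, Rubin, and Sharir~\cite{ARS17}, they replace the Euclidean ball by Dudley's polytope~\cite{D74} and treat its faces one at a time. For each face, a randomized binary search repeatedly counts and samples the induced flats that meet a simplex. An intersection lemma, proved in general position, expresses this count through circular orders of hyperplanes. The count is then obtained from an orthogonal range counting structure, built for each choice of $k-2$ points. We know of no other proof of their theorem.

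\subsection*{Our results}

\paragraph*{Nearest induced flat.}
We prove the theorem of Cardinal and Ooms with a deterministic algorithm and one logarithmic factor fewer (Theorem~\ref{thm:flats}). The proof invokes no result from the papers we cite. Like theirs, it fixes $k-2$ points and tries a constant number of directions. There is no search over distances, and nothing is counted or sampled.

The idea is already visible for $k=2$ and $y=0$. Guess a linear form $\pi$ whose kernel is nearly orthogonal to the best line. For a point $a\notin\ker\pi$, put $p_a=a/\pi(a)$ and $h_a=1/\pi(a)$. If $h_a\neq h_b$, the line through $a$ and $b$ crosses $\ker\pi$ at
\[
\frac{p_a-p_b}{h_a-h_b}.
\]
Making this point short is an instance of the following problem.

\begin{problem}[Steepest pair]\label{prob:steep}
The input consists of points $p_1,\dots,p_n\in\R^m$, not necessarily distinct, and real heights $h_1,\dots,h_n$. Among the pairs $(a,b)$ with $h_a\ne h_b$, if there are any, output one that minimizes the \emph{cost}
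\[
\rho(a,b)=\frac{\norm{p_a-p_b}}{|h_a-h_b|}.
\]
\end{problem}

Section~\ref{sec:flats} carries out this reduction for every $k$. To our knowledge the reduction is new.

\paragraph*{Steepest pair.}
Problem~\ref{prob:steep} asks for the Lipschitz constant of the heights, which Har-Peled and Mendel~\cite{HM06} approximate in near-linear time. To keep the proof complete, Section~\ref{sec:steep} gives an elementary algorithm, assembled from known ideas. Checking a Lipschitz condition only on the edges of a spanner is done, for example, by Gottlieb, Kontorovich, and Krauthgamer~\cite{GKK17}. Narrow cones go back to Yao~\cite{Y82}, and their use in spanners to Clarkson~\cite{C87} and Keil~\cite{K88}. Abam and de Berg~\cite{AB11} combine such cones with range trees. The corners we use are the Steiner points of Berman et al.~\cite{BBGRWY14}.

Section~\ref{sec:faster} obtains a better bound by citing a linear-size spanner instead. Table~\ref{table:results} lists the running times.

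\begin{table}[ht]
\centering
\caption{\label{table:results}Running times of $(1+\eps)$-approximation algorithms.}
\begin{tabular}{|l|l|l|l|}
\hline
Problem & Where & Type & Running time\\ \hline
Nearest induced flat & \cite{CO20} & randomized & $O(n^{k-1}\log^{d-k+2}n)$\\ \hline
Steepest pair in $\R^m$ & \S\,\ref{sec:steep} & deterministic & $O(n\log^m n)$\\ \hline
Nearest induced flat & \S\,\ref{sec:flats} & deterministic & $O(n^{k-1}\log^{d-k+1}n)$\\ \hline
Nearest induced flat & \S\,\ref{sec:faster} & deterministic & $O(n^{k-1}\log n)$\\ \hline
\end{tabular}
\end{table}

\section{A $(1+\eps)$-approximation algorithm for the steepest pair problem}
\label{sec:steep}

We begin with Problem~\ref{prob:steep}. The Euclidean norm is written $\norm{\cdot}$.

\begin{theorem}\label{thm:steep}
For constants $m\ge1$ and $\eps>0$, a $(1+\eps)$-approximation of the steepest pair in $\R^m$ can be computed deterministically in time $O(n\log^m n)$.
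\end{theorem}

The algorithm examines a short list of pairs, chosen without looking at the heights.

\begin{lemma}\label{lem:hubs}
In time $O(n\log^m n)$ we can list a set $E$ of pairs of indices with the following property. For all $a,b$ there is an index $q$ such that $(a,q),(b,q)\in E$ and
\[
\norm{p_a-p_q}+\norm{p_q-p_b}\le(1+\eps)\norm{p_a-p_b}.
\]
\end{lemma}

\begin{proof}
Let $\eta=\eps/(4+\eps)$.

\paragraph*{Narrow cones.}
Triangulate the boundary of the cube $[-1,1]^m$ into a constant number of $(m-1)$-simplices of diameter at most $\eta$. The vertices $v_1,\dots,v_m$ of each simplex form a basis, and every vector has nonnegative coordinates in one of these bases. Scale each basis by the factor $1/\norm{v_1}\le1$, so that $\norm{v_1}=1$ and $\norm{v_j-v_1}\le\eta$ for all $j$.

In a given basis, write $x=\sum_j x_jv_j$, and set $s(x)=\sum_j x_j$ and $\norm{x}_1=\sum_j|x_j|$. Inequalities between vectors are meant coordinatewise. Since $x-s(x)v_1=\sum_jx_j(v_j-v_1)$, we have
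\begin{equation}\label{eq:narrow}
\bigl|\,\norm{x}-|s(x)|\,\bigr|\le\eta\norm{x}_1 .
\end{equation}

\paragraph*{Corners and hubs.}
Do the following in every basis. For each $j$, store the distinct $j$th coordinates of the points in a balanced binary search tree, one value per node. \emph{Attach} an index $a$ to a point $c\in\R^m$ if, for every $j$, the value $c_j$ is an ancestor of the $j$th coordinate of $p_a$ in the $j$th tree. (A node counts as its own ancestor.) Each index is attached to $O(\log^m n)$ points, which we call \emph{corners}.

Among the indices $q$ attached to a corner $c$ that satisfy $p_q\le c$, if there are any, choose one maximizing $s(p_q)$ as the \emph{hub} of $c$. Add $(a,q)$ to $E$ for every $a$ attached to $c$. A corner is named by $m$ ranks between $1$ and $n$, so radix sort groups the attachments by corner in linear time. The total time is $O(n\log^m n)$.

\paragraph*{The detour is short.}
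Given $a$ and $b$, take a basis in which $p_a\le p_b$. Let $c_j$ be the lowest common ancestor of their $j$th coordinates. Then $a$ and $b$ are both attached to $c$, and $p_a\le c\le p_b$. So $c$ has a hub $q$, the pairs $(a,q)$ and $(b,q)$ are in $E$, and the vectors $u=p_q-p_a$ and $w=p_b-p_q$ satisfy $s(u)\ge0$ and $w\ge0$.

Let $\sigma=s(u)+s(w)$. As $u+w\ge0$, we have $\norm{u+w}_1=\sigma$. Also $\norm{w}_1=s(w)\le\sigma$, and therefore $\norm{u}_1\le2\sigma$. Now \eqref{eq:narrow} gives
\[
\norm{u}+\norm{w}\le(1+3\eta)\sigma
\qquad\text{and}\qquad
\norm{u+w}\ge(1-\eta)\sigma .
\]
The claim follows because $(1+3\eta)/(1-\eta)=1+\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steep}]
Return the cheapest pair in $E$ with distinct heights. To bound its cost, let $(a,b)$ be optimal, put $r=(1+\eps)\rho(a,b)$, and take $q$ from Lemma~\ref{lem:hubs}. Then
\begin{equation}\label{eq:path}
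\norm{p_a-p_q}+\norm{p_q-p_b}\;\le\; r\,|h_a-h_b|\;\le\; r\,|h_a-h_q|+r\,|h_q-h_b| .
\end{equation}
If one of the pairs $(a,q)$, $(b,q)$ has equal heights, delete its term from both outer sums. This preserves the inequality between them. At least one pair remains, as $h_a\neq h_b$, and some remaining pair must have cost at most $r$.
\end{proof}

\section{A $(1+\eps)$-approximation algorithm for the nearest induced flat problem}
\label{sec:flats}

We can now prove the main theorem. Translate the input so that $y=0$.

\begin{theorem}\label{thm:flats}
For constants $2\le k\le d$ and $\eps>0$, a $(1+\eps)$-approximation of the nearest induced flat in $\R^d$ can be computed deterministically in time $O(n^{k-1}\log^{d-k+1}n)$.
\end{theorem}

\paragraph*{Guessing a transversal.}
The point of a flat nearest to the origin lies in the subspace orthogonal to the flat. A rough guess of this subspace is enough.

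\begin{lemma}\label{lem:guess}
There is a finite family $\mathcal P$ of surjective linear maps $\R^d\to\R^{k-1}$, depending only on $d$, $k$, and $\eps$, with the following property. For every $(k-1)$-dimensional flat $F$, there are $\pi\in\mathcal P$ and $x\in F$ such that
\[
\pi(F)=\R^{k-1},\qquad \pi(x)=0,\qquad \norm{x}\le(1+\eps)\operatorname{dist}(0,F).
\]
\end{lemma}

\begin{proof}
Let $\eta=\eps/(1+\eps)$. Let $\mathcal P$ consist of the $(k-1)\times d$ matrices of rank $k-1$ whose entries are integer multiples of $\eta/d$ in $[-1,1]$. Take a matrix $U$ whose rows are an orthonormal basis of the direction space of $F$, and round its entries toward zero to such multiples. The resulting matrix $\pi$ satisfies $\norm{(U-\pi)w}\le\eta\norm{w}$ for all $w$.

If $w$ is parallel to $F$, then $\norm{Uw}=\norm{w}$, so $\norm{\pi w}\ge(1-\eta)\norm{w}$. Hence $\pi$ maps $F$ bijectively onto $\R^{k-1}$. In particular $\pi\in\mathcal P$, and $\pi x=0$ for some $x\in F$. The point $x^*$ of $F$ nearest to the origin has $Ux^*=0$, so
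\[
\norm{x-x^*}=\norm{U(x-x^*)}=\norm{(U-\pi)x}\le\eta\norm{x}.
\]
Thus $\norm{x}\le\norm{x^*}/(1-\eta)=(1+\eps)\norm{x^*}$.
\end{proof}

\paragraph*{Reduction to the steepest pair problem.}
Fix $\pi\in\mathcal P$. Call a $(k-2)$-subset $T\subseteq S$ \emph{independent} if the $k-2$ vectors $\pi(t)$, $t\in T$, are linearly independent. (For $k=2$, the set $T$ is empty.) These vectors then span a hyperplane $H$ of $\R^{k-1}$, and we pick any $z\in\R^{k-1}\setminus H$.

Call $a\in S$ \emph{eligible} if $\pi(a)\notin H$. For such a point there are unique coefficients with
\[
z=\alpha_a\,\pi(a)+\sum_{t\in T}\alpha_t\,\pi(t),
\]
and $\alpha_a\neq0$ because $z\notin H$. Using these coefficients, which depend on $a$, define
\[
p_a=\alpha_a\,a+\sum_{t\in T}\alpha_t\,t,
\qquad
h_a=\alpha_a+\sum_{t\in T}\alpha_t .
\]
All the points $p_a$ lie in the flat $\pi^{-1}(z)$, of dimension $d-k+1$. With the heights $h_a$, they form an instance of Problem~\ref{prob:steep} with $m=d-k+1$.

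\begin{lemma}\label{lem:reduce}
Let $A=T\cup\{a,b\}$ be a $k$-subset of $S$.
\begin{enumerate}
\item[(i)] If $T$ is independent, $a$ and $b$ are eligible, and $h_a\ne h_b$, then $\aff(A)$ contains a point of norm $\rho(a,b)$.
\item[(ii)] Suppose that $\pi(\aff(A))=\R^{k-1}$, and that $x\in\ker\pi$ is an affine combination $\sum_{t\in A}\lambda_t t$ with every $\lambda_t\neq0$. Then the hypotheses of (i) hold, and $\rho(a,b)=\norm{x}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Whenever $T$ is independent and $a,b$ are eligible, subtracting the coefficients for $b$ from those for $a$ gives a vector $\mu\in\R^A$ with $\mu_a\ne0$ and
\begin{equation}\label{eq:mu}
\sum_{t\in A}\mu_t\,t=p_a-p_b,\qquad
\sum_{t\in A}\mu_t=h_a-h_b,\qquad
\sum_{t\in A}\mu_t\,\pi(t)=z-z=0 .
\end{equation}
The first two equations show that $(p_a-p_b)/(h_a-h_b)\in\aff(A)$ if $h_a\neq h_b$. This proves (i).

In (ii), the $k$ vectors $\pi(t)$, $t\in A$, span $\R^{k-1}$, so their linear relations form a one-dimensional space. This space contains $\lambda$, because $\pi(x)=0$. As $\lambda$ has no zero entry, any $k-1$ of the vectors are linearly independent. Hence $T$ is independent and $a,b$ are eligible. The last equation in \eqref{eq:mu} now forces $\mu=\gamma\lambda$ for some $\gamma\neq0$, and the first two become $p_a-p_b=\gamma x$ and $h_a-h_b=\gamma$.
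\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flats}]
The algorithm is as follows.
\begin{enumerate}
\item\label{step:small} Extend each $(k-1)$-subset of $S$ by one arbitrary further point of $S$, and record the result as a candidate.
\item\label{step:main} For each $\pi\in\mathcal P$ and each independent $(k-2)$-subset $T\subseteq S$:
\begin{enumerate}
\item Compute $p_a$ and $h_a$ for all eligible points $a$.
\item Apply Theorem~\ref{thm:steep}, using orthonormal coordinates in $\pi^{-1}(z)$. If it returns a pair $(a,b)$, record $T\cup\{a,b\}$ as a candidate.
\end{enumerate}
\item Output the candidate whose affine hull is nearest to the origin.
\end{enumerate}

Let $A$ be an optimal solution, and let $D$ be the distance from the origin to $\aff(A)$. If $A$ is affinely dependent, then $k-1$ of its points span $\aff(A)$, and step~\ref{step:small} records an optimal solution. Otherwise, apply Lemma~\ref{lem:guess} to $\aff(A)$ to obtain $\pi$ and $x$ with $\norm{x}\le(1+\eps)D$. Write $x$ as an affine combination of $A$.

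If some coefficient is zero, step~\ref{step:small} records a candidate whose affine hull contains $x$. If none is, let $T$ be any $k-2$ points of $A$. By Lemma~\ref{lem:reduce}(ii), step~\ref{step:main} considers $\pi$ and $T$, and the resulting instance has a pair of cost $\norm{x}$. So the pair returned has cost at most $(1+\eps)\norm{x}$. By Lemma~\ref{lem:reduce}(i), the affine hull of its candidate is within that distance of the origin.

In every case the output is at distance at most $(1+\eps)^2D$. Running the algorithm with $\min(\eps,1)/3$ in place of $\eps$ gives the factor $1+\eps$.

There are $O(n^{k-1})$ candidates, and the distance to each is computed in constant time. Step~\ref{step:main} has $O(n^{k-2})$ iterations, each taking time $O(n\log^{d-k+1}n)$. This gives the stated bound.
\end{proof}

\section{A faster algorithm for the nearest induced flat problem}
\label{sec:faster}

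All the logarithmic factors in Theorem~\ref{thm:flats} come from Lemma~\ref{lem:hubs}. One published result removes all but one of them.

\begin{theorem}\label{thm:faster}
The running time in Theorem~\ref{thm:flats} can be lowered to $O(n^{k-1}\log n)$.
\end{theorem}

We use the following spanner construction, which plays no role in the previous sections.

\begin{lemma}[Vaidya~\cite{V91}; Callahan and Kosaraju~\cite{CK93}]\label{lem:spanner}
Let $m$ and $\eps>0$ be constants. On any $n$ distinct points of $\R^m$, one can construct deterministically, in time $O(n\log n)$, a graph with $O(n)$ edges in which any two points are joined by a path of Euclidean length at most $1+\eps$ times their distance.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:faster}]
It suffices to approximate the steepest pair in time $O(n\log n)$. Sort the points lexicographically. If two equal points have different heights, they form a pair of cost zero. Otherwise, keep one copy of each point and let $E$ be the edge set from Lemma~\ref{lem:spanner}. Inequality~\eqref{eq:path} and the argument after it apply to a path with any number of edges. So the cheapest pair in $E$ with distinct heights is a $(1+\eps)$-approximation.
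\end{proof}

\section{Discussion}

The gain of a factor $n$ over exhaustive search rests on a single fact: if the height changes steeply between two points, then it changes almost as steeply along some edge of any nearly straight path between them. The rest of the reduction is linear algebra.

We have not optimized the hidden constants. The family $\mathcal P$ has size $(d/\eps)^{O(dk)}$, so the dependence on $\eps$ is worse than in the analysis of Cardinal and Ooms. Their paper also contains an exact algorithm for $k=d$ and an approximation algorithm for the nearest induced simplex, which we do not reprove. For simplices, the obstacle is that passing from a pair to an edge of the path need not preserve the signs of the coefficients.

\end{document}
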